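# Beyond Rotated versus Unrotated: Characterizing the Optimal Planar Surface Code at Low Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rotated surface codes need fewer qubits than unrotated ones, but a surface code can be built on any plane graph. We ask whether some other graph reaches a target logical error rate with fewer qubits. Distance settles only the leading term of this question, so we determine the next, entropic term. Under erasure, we prove a bound for every plane graph, and the rotated code matches it up to a correction of order $p$ in the error exponent. At 1% erasure, no layout can asymptotically save even 0.6% of the qubits, whereas the distance bound allowed a saving of about 28%. Under bit and phase flips, we show that the rotated code has exponent $\frac12\ln(1/p)-\ln\gamma_*+o(1)$, for an explicit constant $\gamma_*$ between 3.64 and 3.65, even with noisy readout. No layout whose checks have weight at most five does better to this order, and neither does any layout with few weight-two checks. For unrestricted layouts we prove the bound with $2\sqrt2$ in place of $\gamma_*$. All lower bounds on qubit cost hold for every decoder.

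## 1 Introduction

Quantum error correction exchanges physical qubits for reliability, and the rate of exchange sets the size of a fault-tolerant computer. Surface codes [2, 3] are a leading choice because their checks are local and their thresholds are high. Their cost depends on the graph on which they are built.

### 1.1 Motivation

Chatterjee, Das and Ghosh [1] simulated rotated and unrotated surface codes under several kinds of noise. They recommended the rotated code and extrapolated the number of qubits needed for a target logical error rate. A comparison of two lattices leaves open whether a third would be better. Distance does not decide the matter either, since the rotated code has exponentially many shortest logical operators. Another graph might keep almost the same distance and have far fewer ways to fail.

### 1.2 Contributions

Let $n$ be the number of data qubits and $\delta$ the logical error probability. We bound the exponent $\ln(1/\delta)/\sqrt n$ at fixed noise as $n\to\infty$. For flip probability $p$, put $\lambda=\frac12\ln\frac{1-p}{p}$.

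**Table 1.** Bounds on the exponent. The $o(1)$ terms vanish with the noise.

| Noise and layouts | Upper bound from distance | Upper bound proved here | Rotated code attains |
|---|---|---|---|
| Erasure, all layouts (Theorem 1) | $\ln\frac1p$ | $\ln\frac{1+p}{2p}$ | $\ln\frac1{2p}-O(p^2)$ |
| Flips, all layouts (Theorem 2) | $\lambda-\ln2+o(1)$ | $\lambda-\ln(2\sqrt2)+2\sqrt p$ | $\lambda-\ln\gamma_*-o(1)$ |
| Flips, check weights at most 5 or few weight-two checks (Theorem 3) | $\lambda-\ln2+o(1)$ | $\lambda-\ln\gamma_*+o(1)$ | $\lambda-\ln\gamma_*-o(1)$ |

The first and last rows are sharp through the constant term. The underlying reason is Euler's formula: a layout cannot restrict the branching of its $X$ and $Z$ logical operators at the same time.

### 1.3 Structure of the Paper

Sections 2 and 3 review the codes and earlier work. Section 4 sets out the noise models and two tools. Section 5 proves the theorems, and Section 6 converts them into qubit costs. Sections 7 and 8 give limitations and conclusions.

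## 2 Overview of Planar Surface Codes

### 2.1 Fundamentals

A *layout* is a connected plane graph $G$, with multiple edges allowed, that has two terminals $s,t$ on its outer face. Draw an auxiliary edge $st$ through that face. We assume that the resulting graph has no loops or bridges, since these would be qubits frozen by weight-one stabilizers. The two faces beside the auxiliary edge are the terminals $s^*,t^*$ of the dual layout $G^*$, whose edges cross those of $G$.

1. *Qubits and checks:* The $n$ edges of $G$ carry the data qubits. Non-terminal vertices of $G$ are $X$ checks, and those of $G^*$ are $Z$ checks. By Euler's formula the two graphs have $n+3$ vertices in total, so there are $n-1$ checks and one logical qubit.
2. *Errors:* A $Z$ error is an edge set $E$. Its syndrome is the set of non-terminal vertices of odd degree in $E$. Its logical class is the parity of its degree at $s$. For $X$ errors, use $G^*$.
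3. *Failure:* $P_Z$ and $P_X$ are the smallest probabilities, over all decoders, of misidentifying the respective class. We put $\delta=\max(P_X,P_Z)$.

### 2.2 Rotated and Unrotated Codes

Take a $d\times d$ array of unit cells in the $(u,u')$ plane. In each cell, draw the diagonal whose endpoints have $u+u'$ even. Merge the points with $u=0$ into $s$ and those with $u=d$ into $t$. This is the rotated code [4], with $n=d^2$.

Before merging, the graph is part of a square lattice in which two of the four steps raise $u$ by one and two lower it by one. The dual has the same form with the axes exchanged. The unrotated code has $n=d^2+(d-1)^2$.

### 2.3 Error Exponent and Qubit Cost

For a family of layouts with $n\to\infty$, let $\overline{\mathcal E}$ and $\underline{\mathcal E}$ be the upper and lower limits of $\ln(1/\delta)/\sqrt n$. Reaching a target $\delta\to0$ requires at least $(1-o(1))\ln^2(1/\delta)/\overline{\mathcal E}^{\,2}$ data qubits. For the rotated family, $(1+o(1))\ln^2(1/\delta)/\underline{\mathcal E}^{2}$ suffice. With one ancilla per check, every layout uses $2n-1$ qubits in total, so ancillas do not affect the comparison.

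## 3 Related Works

Moore and Shannon [5] proved that the length and width of a two-terminal network have product at most its number of edges. For codes this says $d_Xd_Z\le n$, as noted for example by Zou [6]. Their hammock network is the graph of the rotated code and attains equality. Their inequality gives the distance column of Table 1, but it accounts for only one logical operator of each type.

Beverland, Brown, Kastoryano and Marolleau [7] showed the importance of entropy when comparing the two square-lattice orientations. For matching on the rotated torus, with $p\to0$ at fixed size, they bounded the growth constant of the lightest failing errors between $2+\sqrt2$ and $\sqrt{27/2}$. O'Rourke and Devitt [8] found numerically that the rotated code needs about 75% of the qubits of the unrotated code under circuit-level noise of strength $10^{-3}$. Regev, Dilley and Bennink [9] gave closed-form approximations for both codes. These comparisons concern the same two lattices as [1].

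Other studies examine particular alternatives, such as compass codes [10] and further regular lattices [11]. Delfosse, Iyer and Poulin [12] regarded the rotated code as the best available choice for one logical qubit. They also observed that optimizing a lattice with the combinatorial factors included is very hard in general.

We solve that optimization asymptotically in the cases of Table 1, at fixed noise and over arbitrary graphs. Several of our tools are classical. The electrical duality is from Brooks, Smith, Stone and Tutte [13]. Bounding path counts by the entropy of a walk follows Alon, Hoory and Linial [14]. Side-information arguments and Bhattacharyya sums are standard in coding theory, and extracting a crossing path from two errors follows [3].

## 4 Examining Noise on an Arbitrary Layout

### 4.1 Noise Models

1. *Erasure:* Each qubit is independently erased with probability $p$, at a known location. Then $2P_Z$ is the probability that the erased edges connect $s$ to $t$ [15].
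2. *Flips:* Each qubit independently suffers an $X$ error and a $Z$ error, each with probability $p$. We write $x=p/(1-p)=e^{-2\lambda}$.
3. *Flips with noisy readout:* There are $T\ge1$ rounds, each preceded by flips. Each check outcome is wrong with probability $q$, except in the last round. This covers readout and reset faults on the ancillas.

A lower bound on $\delta$ in model 2 also holds in model 3. It holds as well in any Pauli circuit model that contains such a layer of flips along with other independent faults. To see this, reveal all the other faults to the decoder.

Depolarizing noise of strength $p_{\rm dep}$ is equivalent to model 2 with $p=2p_{\rm dep}/3$ for decoders that process the two syndromes separately.

### 4.2 Electrical Framework

Give every edge unit resistance and apply a voltage $H$ between $s$ and $t$. Let $W$ be the total current and $I_e\ge0$ the current in edge $e$. Orient each edge with $I_e>0$ along its current, so that directed paths strictly decrease the potential. Choose the voltage so that

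$$\sum_e I_e^2=WH=n .$$

Kirchhoff's two laws are exchanged by planar duality [13]. Thus the same numbers $I_e$, each crossing its edge from left to right, are the currents in $G^*$ for voltage $W$ and total current $H$.

Let $a_e$ be the fraction of the current leaving the tail of $e$ that passes through $e$, with $a_e=0$ if $I_e=0$. The *current walk* starts at $s$ and leaves each vertex along $e$ with probability $a_e$. It ends at $t$. By conservation of current, it uses $e$ with probability $I_e/W$.

Define $a_e^*$ in the same way in $G^*$. The fractions sum to at most one at each vertex, and nothing leaves the two sinks. Euler's formula therefore gives

$$\sum_e (a_e+a_e^*)\le n+1. \tag{1}$$

**Lemma 1.** Let $f(a)=\ln(\alpha+\beta a)$ with $\alpha,\beta>0$ and $f_0:=f(1/2)\ge2$. Put

$$A=\frac1W\sum_e I_ef(a_e),\qquad A^*=\frac1H\sum_e I_ef(a^*_e).$$

If $A,A^*\ge0$, then $AA^*\le(n+1)f_0^2$. In all cases, $\min(A,A^*)\le\sqrt{n+1}\,f_0$.

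*Proof.* Write $f_+=\max(f,0)$ and $z=f(a)-f_0$. We first show that

$$f_+(a)^2\le f_0^2+2f_0(e^z-1). \tag{2}$$

If $z\le-f_0$, the left side is zero and the right side is at least $f_0^2-2f_0\ge0$. Otherwise, (2) says $z^2\le2f_0(e^z-1-z)$. For $z\ge0$ this follows from $e^z-1-z\ge z^2/2$. For $-f_0<z<0$ it follows from $e^z-1-z\ge z^2/(2+|z|)$ and $2+|z|\le2f_0$.

Now $e^z-1=c\,(a-\frac12)$ for a constant $c\in(0,2]$. Put $\bar a_e=(a_e+a_e^*)/2$. By (1) and (2),

$$\sum_e f_+(\bar a_e)^2\le nf_0^2+2f_0\le(n+1)f_0^2 .$$

If $A,A^*\ge0$, the arithmetic–geometric mean inequality, concavity of $f$ and Cauchy–Schwarz give

$$\sqrt{AA^*}\le\frac{WA+HA^*}{2\sqrt n}\le\frac1{\sqrt n}\sum_e I_ef(\bar a_e)\le\Big(\sum_e f_+(\bar a_e)^2\Big)^{1/2}.$$

The last claim is trivial if either quantity is negative. ∎

### 4.3 Errors That No Decoder Can Separate

Consider a randomized rule that sees the error $E$ and selects an $s$–$t$ path $\Gamma$ with probability $r(\Gamma|E)$. It may also select nothing. Define

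$$\mu(\Gamma,E)=\Pr(E)\,r(\Gamma|E),\qquad \iota(\Gamma,E)=(\Gamma,E\triangle\Gamma).$$

**Lemma 2.** In model 2,

$$2P_Z\ge\sum_{\Gamma,E}\min(\mu,\mu\circ\iota).$$

Suppose that, on an $\iota$-invariant set of pairs, $\mu$ and $\iota$ are products of positive measures $\mu_j$ and involutions $\iota_j$. Suppose also that $|\ln(\mu_j/\mu_j\circ\iota_j)|\le K_j$. Then that set contributes at least

$$\exp\Big(-\tfrac12\sqrt{\textstyle\sum_jK_j^2}\Big)\prod_jb_j,\qquad\text{where } b_j=\sum\sqrt{\mu_j\cdot(\mu_j\circ\iota_j)} .$$

*Proof.* The errors $E$ and $E\triangle\Gamma$ have the same syndrome and different classes, so a deterministic decoder fails on one of them. Since $\sum_\Gamma r(\Gamma|E)\le1$, the first claim follows.

For the second, put $\Lambda_j=\ln(\mu_j/\mu_j\circ\iota_j)$. The contribution equals

$$\Big(\prod_j b_j\Big)\,\mathbb E\exp\Big(-\tfrac12\Big|\sum_j\Lambda_j\Big|\Big),$$

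where the coordinates are independent with laws $\sqrt{\mu_j\cdot(\mu_j\circ\iota_j)}/b_j$. Each $\Lambda_j$ is symmetric under its law. Hence $\mathbb E|\sum_j\Lambda_j|\le(\sum_jK_j^2)^{1/2}$, and Jensen's inequality finishes the proof. ∎

## 5 Analyzing Surface Codes Under Noise

### 5.1 All Layouts Under Erasure

**Theorem 1.** For erasure probability $0<p\le0.07$, every layout satisfies

$$\ln\frac1{2P_X}\,\ln\frac1{2P_Z}\le(n+1)\ln^2\frac{1+p}{2p}.$$

Hence every family has $\overline{\mathcal E}\le\ln\frac{1+p}{2p}$. The rotated family has

$$\underline{\mathcal E}\ge\operatorname{arccosh}\frac1{4p}=\ln\frac1{2p}-O(p^2).$$

*Proof.* Explore from $s$. At each vertex, choose among the erased outgoing edges with probability proportional to $a_e$, and stop if there are none.

Fix an outgoing edge $e$. Let $S$ be the sum of $a_{e'}$ over the other erased outgoing edges, so that $\mathbb ES=p(1-a_e)$. By Jensen's inequality, $e$ is chosen with probability

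$$r_e=p\,\mathbb E\frac{a_e}{a_e+S}\ge a_e\,e^{-f(a_e)},\qquad f(a)=\ln\Big(1+\frac{1-p}{p}\,a\Big).$$

Different vertices inspect disjoint sets of edges. Summing over directed $s$–$t$ paths and applying Jensen's inequality to the current walk gives

$$2P_Z\ge\sum_\Gamma\prod_{e\in\Gamma}r_e\ge\mathbb E_{\rm walk}\exp\Big(-\sum_{e\in\Gamma}f(a_e)\Big)\ge e^{-A}.$$

Likewise $2P_X\ge e^{-A^*}$. Since $f\ge0$ and $f(1/2)=\ln\frac{1+p}{2p}\ge2$, Lemma 1 gives the inequality.

In the rotated code, a crossing path is a lattice walk that starts at one of at most $d+1$ points and raises $u$ by $d$. Weight each step by $pe^{\tau\Delta u}$. The union bound gives

$$2\delta\le(d+1)e^{-\tau d}\sum_{\ell\ge1}(4p\cosh\tau)^\ell .$$

The series converges for $0<\tau<\operatorname{arccosh}\frac1{4p}$. ∎

### 5.2 All Layouts Under Flips

**Theorem 2.** For flip probability $0<p\le0.01$, every layout satisfies

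$$\ln\frac1{2\delta}\le\sqrt{n+1}\,\big(\lambda-\ln(2\sqrt2)+2\sqrt p\,\big)+\lambda\,(n+1)^{1/4}.$$

*Proof.* Put $y=\sqrt x$, and let $\omega_e$ indicate an error on $e$. Select a path from $s$ by choosing each outgoing edge with probability proportional to $a_ey^{-\omega_e}$.

Fix a directed $s$–$t$ path $\Gamma$. On the pairs $(\Gamma,E)$, the measure $\mu$ has one factor for each $e\in\Gamma$, involving the edges that leave the tail of $e$. The involution changes only $\omega_e$ in that factor. All remaining edges form one more factor, with $b=1$ and $K=0$.

Write $a=a_e$ and $S=\sum_{e'\ne e}a_{e'}y^{-\omega_{e'}}$, where the sum is over edges with the same tail. The rule chooses $e$ with probability $a/(a+yS)$ if $\omega_e=1$, and $a/(a+S)$ otherwise. The ratio of the two corresponding values of $\mu_e$ lies in $[x,y]$, so we may take $K_e=2\lambda$. Also,

$$b_e=\frac{2y}{1+y^2}\;\mathbb E\,\frac{a}{\sqrt{(a+yS)(a+S)}} .$$

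The expression inside the expectation is convex and decreasing in $S$, and $\mathbb ES\le(1-a)(1+y)$. Hence $b_e\ge a_ee^{-f_1(a_e)}$, where

$$f_1(a)=\ln\frac{1+y^2}{2y}+\tfrac12\ln(1+y)+\tfrac12\ln\big(a+y(1+y)(1-a)\big).$$

At $a=1/2$,

$$0\le f_1(\tfrac12)-\big(\lambda-\ln(2\sqrt2)\big)\le y+\tfrac32y^2\le2\sqrt p .$$

In particular, $f_1(1/2)\ge1$ for $p\le0.01$.

Lemma 2 now gives

$$2P_Z\ge\sum_\Gamma e^{-\lambda\sqrt{|\Gamma|}}\prod_{e\in\Gamma}b_e .$$

Put $\eta=(n+1)^{-1/4}$ and use $\sqrt{|\Gamma|}\le(\eta|\Gamma|+1/\eta)/2$. Jensen's inequality for the current walk yields

$$\ln\frac1{2P_Z}\le\frac{\lambda}{2\eta}+\frac1W\sum_eI_e\Big(f_1(a_e)+\frac{\lambda\eta}2\Big).$$

The same holds in the dual. The function $f=2f_1+\lambda\eta$ satisfies the hypotheses of Lemma 1, whose last claim gives the result. ∎

### 5.3 The Sharp Constant Under Flips

Define $\gamma_*$ by

$$\sum_{k\ge1}c_k\gamma_*^{-k}=1,\qquad c_k=\sum_{i=0}^k\sqrt{\binom ki}. \tag{3}$$

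The first eight terms, together with $c_k\le\sqrt{(k+1)2^k}$ for the tail, show that $3.64<\gamma_*<3.65$.

Let $n_k$ be the number of checks of weight $k$, and put

$$\xi=\min\Big\{n_2,\ \sum_{k\ge6}(k-4)n_k\Big\}.$$

Thus $\xi=0$ whenever all checks have weight at most five. Also $\xi=o(n)$ whenever there are only $o(n)$ weight-two checks, as in large patches of the triangular, honeycomb or kagome lattice.

**Theorem 3.** For every $\varepsilon>0$ there is $p_0>0$ with the following properties. They hold in model 3 whenever $0<p\le p_0$, $0\le q\le p_0$, and $T$ is at most polynomial in $n$.

(a) The rotated family has $\underline{\mathcal E}\ge\lambda-\ln\gamma_*-\varepsilon$.

(b) Every family with $\xi=o(n)$ has $\overline{\mathcal E}\le\lambda-\ln\gamma_*+\varepsilon$.

**Proof of (a).** The decoding graph consists of $T$ copies of $G$ with common terminals. Consecutive copies of each check are joined by an edge of error probability $q$ [3]. Before the terminals are merged, this is a subgraph of $\mathbb Z^3$.

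Give space steps weight $x$ and time steps weight $q/(1-q)$. The weight $w$ of a walk is the product of its step weights. Let $\mathcal G(v)$ be the total weight of the nonempty lattice walks with displacement $v$.

Let $\pi_c(\sigma)$ be the probability of syndrome $\sigma$ and class $c\in\{0,1\}$, and let $\pi=\pi_0+\pi_1$. Then

$$P_Z=\sum_\sigma\min(\pi_0,\pi_1)\le\sum_\sigma\sqrt{\pi_0\pi_1}.$$

For each pair $(E,E')$ counted by $\pi_0(\sigma)\pi_1(\sigma)$, choose a simple $s$–$t$ path $\Gamma\subseteq E\triangle E'$. Let $z=(z_0,\dots,z_m)$ list, in order, its first lattice point, the points where it switches between $E$ and $E'$, and its last lattice point.

The sets $F=E\setminus\Gamma$ and $F'=E'\setminus\Gamma$ both have syndrome $\sigma_z=\sigma\triangle\{z_1,\dots,z_{m-1}\}$. Moreover,

$$\Pr(E)\Pr(E')=w(\Gamma)\Pr(F)\Pr(F').$$

The pair is determined by $\Gamma,z,F,F'$ and by which error owns the first segment. Hence

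$$\pi_0(\sigma)\pi_1(\sigma)\le2\sum_z\pi(\sigma_z)^2\prod_{k=1}^m\mathcal G(z_k-z_{k-1}).$$

Take square roots term by term and use $\sum_\sigma\pi(\sigma_z)=1$. The point $z_0$ has at most $(d+1)T$ values, and $u$ rises by $d$ along $z$. So, for any $\tau$,

$$P_Z\le\sqrt2\,(d+1)T\,e^{-\tau d}\sum_{m\ge1}\Phi^m,\qquad\Phi=\sum_v\sqrt{\mathcal G(v)e^{2\tau u(v)}} .$$

Choose $g=\gamma_*e^\varepsilon$ and $\tau=\lambda-\ln g$. In $\mathcal G(v)e^{2\tau u(v)}$, a step that raises $u$ has weight $g^{-2}$, and a step that lowers $u$ has weight $g^2x^2$. Put

$$\rho_0=2g^{-2},\qquad\rho=\rho_0+2g^2x^2+\frac{2q}{1-q}.$$

Walks consisting only of raising steps contribute $\sum_kc_kg^{-k}<1$ to the bound on $\Phi$. The other walks of length $\ell$ have total weight $\rho^\ell-\rho_0^\ell$ and at most $(2\ell+1)^3$ endpoints. By Cauchy–Schwarz,

$$\Phi\le\sum_kc_kg^{-k}+\sum_{\ell\ge1}(2\ell+1)^{3/2}\sqrt{\rho^\ell-\rho_0^\ell}.$$

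Since $\rho_0<1$, the second sum tends to zero as $p,q\to0$. Thus $\Phi<1$ for small $p$ and $q$. The same argument bounds $P_X$. ∎

**Proof of (b).** By Section 4.1 it suffices to treat model 2. We show that a competitive layout looks like the rotated lattice almost everywhere. Fix an integer $R\ge2$. Below, $C$ denotes absolute constants and $C_R$ denotes constants that depend only on $R$.

*Step 1: rectangles in series.* Put $N(i,j)=\binom{i+j}i$ and

$$Y(i,j)=\sum_z\prod_k\sqrt{N(z_k-z_{k-1})},$$

where the sum is over chains $(0,0)=z_0<\dots<z_m=(i,j)$ in the coordinatewise order. Set $Y(0,0)=1$.

Let $\Gamma_0$ be a directed $s$–$t$ path with $\ell$ edges. Suppose that some edge-disjoint subpaths, each of length $R$, join opposite corners of subgraphs that are directed $i\times j$ rectangles of the square lattice, with $i+j=R$. We claim that

$$\ln\frac1{2P_Z}\le\lambda\ell-\sum_{\rm rectangles}\big(\ln Y(i,j)-R^2x\big)+(\lambda+1)\sqrt{R\ell}. \tag{4}$$

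The rectangles and the remaining edges of $\Gamma_0$ are edge-disjoint, because they occupy successive intervals of potential.

Define a selection rule that keeps those remaining edges. In a rectangle $D$ with error set $F$, let $M(F)$ be the number of directed corner-to-corner paths that contain $F$. Choose one of them uniformly, and select nothing if $M(F)=0$. On pairs $(\Gamma',F)$ with $F\subseteq\Gamma'$, the factor for $D$ is

$$\mu_D(\Gamma',F)=(1-p)^{|D|}x^{|F|}/M(F).$$

Its involution replaces $F$ by $\Gamma'\setminus F$.

Cut $\Gamma'$ wherever it switches between $F$ and $\Gamma'\setminus F$, obtaining a chain $z$. Then $M(F)$ is the product of $N$ over the segments outside $F$. Therefore

$$M(F)\,M(\Gamma'\setminus F)=\prod_kN(z_k-z_{k-1}).$$

Each chain arises from exactly $2\prod_kN(z_k-z_{k-1})$ pairs. Since $|D|=2ij+R\le R^2$,

$$b_D=2(1-p)^{|D|}x^{R/2}\,Y(i,j)\ge e^{-\lambda R-R^2x}\,Y(i,j).$$

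As $1\le M\le2^R$, we may take $K_D=(2\lambda+\ln2)R$. A single edge has $b=2\sqrt{p(1-p)}\ge e^{-\lambda}$ and $K=2\lambda$. Lemma 2 gives (4).

*Step 2: growth of $Y$.* By (3), the numbers $c_k\gamma_*^{-k}$ form an aperiodic probability distribution with finite mean. Its renewal sequence is $\gamma_*^{-k}\sum_iY(i,k-i)$. By the renewal theorem [16], this positive sequence converges to the reciprocal of the mean, so it is bounded away from zero.

Concatenating chains shows that $Y$ is supermultiplicative. It is also symmetric and at least one. Hence

$$Y(k,k)\ge\max_iY(i,k-i)^2\ge\frac{\gamma_*^{2k}}{C(k+1)^2}.$$

Taking $k=\min(i,j)$ gives, for $i+j=R$,

$$\ln Y(i,j)\ge(R-|i-j|)\ln\gamma_*-2\ln(R+1)-C. \tag{5}$$

*Step 3: the currents are nearly uniform.* By duality, assume $W\ge H$. Then $W\ge\sqrt n$. The mean length of the current walk satisfies $L=\sum_eI_e/W\le\sqrt n$.

Suppose first that $L\le(1-2/\lambda)\sqrt n$. Applying (4) to a shortest directed path, with no rectangles, gives

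$$\ln\frac1{2P_Z}\le(\lambda-2)\sqrt n+(\lambda+1)\sqrt R\,n^{1/4}.$$

This suffices, since $\ln\gamma_*<2$.

We may therefore assume that $L>(1-2/\lambda)\sqrt n$, and also that $\lambda\ge4$. It follows that $W,H\le2\sqrt n$ and

$$\sum_e(I_e-1)^2=2n-2LW\le4n/\lambda .$$

Put $\theta=1/(4R)$, and call an edge *off* if $|I_e-1|>\theta$. There are $N_{\rm off}\le64R^2n/\lambda$ such edges.

*Step 4: almost all checks have weight four.* Call a vertex of $G$ or $G^*$ *regular* if it is a weight-four check with no off edge. Call an edge regular if its two endpoints and its two faces are regular.

Let $D_0$ be the total degree of the four terminals. The degrees in $G$ and $G^*$ sum to $4n$, and there are $n-1$ checks. Hence

$$D_0+n_5+\sum_{k\ge6}(k-4)n_k=4+2n_2+n_3. \tag{6}$$

Since $\theta<1/5$, current conservation forces an off edge at every check of weight three or five. Thus $n_3+n_5\le4N_{\rm off}$.

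The terminals carry total currents $W,W,H,H$, so $D_0\le C(N_{\rm off}+\sqrt n)$. By (6), both $n_2$ and $\sum_{k\ge6}(k-4)n_k$ are at most $C(\xi+N_{\rm off}+\sqrt n)$. At most $4N_{\rm off}$ weight-four checks are irregular, and $k\le3(k-4)$ for $k\ge6$. Summing the degrees of the irregular vertices therefore bounds the number of irregular edges by $C(\xi+N_{\rm off}+\sqrt n)$.

A regular vertex has two incoming and two outgoing edges, again by current conservation. Call a vertex with outgoing current *good* if every directed path of at most $R+1$ edges starting there consists of regular edges. Otherwise call it *bad*.

Tracing backwards from an irregular edge through regular edges reaches at most $2^{R+1}$ vertices in at most $R$ steps. An edge with a bad tail is either irregular or one of the two edges leaving such a vertex. So the number of edges with a bad tail satisfies

$$N_{\rm bad}\le C_R\,(n/\lambda+\xi+\sqrt n). \tag{7}$$

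*Step 5: a good vertex is the corner of a square lattice.* Incoming and outgoing edges cannot alternate around a regular vertex $v$. If they did, trace the incoming edges back to $s$ and the outgoing edges forward to $t$. This produces two cycles through $v$. Away from $v$, one has higher potential than $v$ and the other lower. They would cross at $v$ and nowhere else, which is impossible in the plane.

Thus $v$ has a left and a right outgoing edge. The same argument in $G^*$ shows that a regular face is bounded by two directed paths of length two.

Now let $v$ be good. At each vertex reached from $v$ in at most $R-1$ steps, the face between the outgoing edges is regular. Its boundary shows that stepping left and then right reaches the same vertex as stepping right and then left. So, for $i+j\le R$, there is a well-defined vertex $\psi(i,j)$ reached by $i$ left steps and $j$ right steps in any order.

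The map $\psi$ is injective. First, the potential drop from $v$ to $\psi(i,j)$ is within $\theta R=1/4$ of $i+j$, so it determines $i+j$. Second, let $\phi(i,j)$ be the face between the outgoing edges of $\psi(i,j)$. One reaches $\phi(i,j+1)$ from $\phi(i,j)$ by crossing a directed edge from left to right. One reaches $\phi(i+1,j)$ by crossing a directed edge from right to left. The dual potential of $\phi(i,j)$ is therefore strictly monotone in $j$ when $i+j$ is fixed.

It follows that every directed path of $R$ edges starting at $v$ joins opposite corners of a rectangle of the kind required in Step 1.

*Step 6: averaging.* Let $\Gamma_0$ be the current walk, cut into consecutive blocks of $R$ edges. In (4), use the rectangle of each block that starts at a good vertex. Such a block is necessarily complete.

Within it, each step goes left with probability within $\theta/2$ of $1/2$. The difference $i-j$ is thus a martingale of variance at most $R$ plus a drift of size at most $\theta R$. Conditional on the past, $\mathbb E|i-j|\le\sqrt R+1$. By (5),

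$$\mathbb E\big[\ln Y(i,j)-R^2x\big]\ge R(\ln\gamma_*-\varepsilon_R),\qquad\varepsilon_R=C/\sqrt R+Rx .$$

The expected number of blocks that start at a bad vertex is at most

$$\frac1W\sum_{e:\ \text{tail bad}}I_e\le\sqrt{N_{\rm bad}},$$

by Cauchy–Schwarz. The expected number of good blocks is therefore at least $L/R-\sqrt{N_{\rm bad}}$.

Provided that $\varepsilon_R\le\ln\gamma_*$, averaging (4) and using $L\le\sqrt n$ gives

$$\ln\frac1{2P_Z}\le(\lambda-\ln\gamma_*+\varepsilon_R)\sqrt n+2R\sqrt{N_{\rm bad}}+(\lambda+1)\sqrt R\,n^{1/4}.$$

By (7) and $\xi=o(n)$,

$$\overline{\mathcal E}\le\lambda-\ln\gamma_*+\frac C{\sqrt R}+Rx+\frac{C_R}{\sqrt\lambda}.$$

Choose $R$ large and then $p_0$ small. Neither choice depends on the family. ∎

## 6 Strategies for Optimal Code Selection

### 6.1 Resource Requirement Under Erasure

Table 2 bounds the qubit cost of a competing layout, relative to the rotated code, as the target $\delta$ tends to zero. Each entry is the square of $\operatorname{arccosh}\frac1{4p}$ divided by the square of an upper bound on the competitor's exponent, rounded down. For the unrotated code, $2\delta\ge p^d$ gives $\overline{\mathcal E}\le\ln(1/p)/\sqrt2$.

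**Table 2.** Lower bounds on relative qubit cost.

| Erasure rate | Any layout, from distance | Any layout, from Theorem 1 | Unrotated code |
|---|---|---|---|
| 0.001 | 0.809 | 0.9996 | 1.61 |
| 0.01 | 0.721 | 0.994 | 1.44 |
| 0.05 | 0.585 | 0.950 | 1.17 |

At these rates, a search over planar layouts can yield almost no asymptotic saving.

### 6.2 Resource Requirement Under Flips

The rotated code has $\xi=0$, so both parts of Theorem 3 apply to it. With optimal decoding it needs

$$n=\frac{\ln^2(1/\delta)}{\big(\lambda-\ln\gamma_*+o(1)\big)^2}$$

data qubits, where first $\delta\to0$ and then $p,q\to0$. The readout rate $q$ enters neither of the two leading terms. This is consistent with the finding in [1] that readout and reset faults are the least costly.

The distance bound allows another layout to save a fraction of about $1.2/\lambda$ of these qubits. Theorem 2 reduces this to at most $(0.52+o(1))/\lambda$ for every layout. Theorem 3 reduces it to $o(1/\lambda)$ when $\xi=o(n)$.

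## 7 Limitations and Future Work

Under flips, Theorem 3 does not cover layouts that have both many weight-two checks and many checks of weight six or more. Elongated compass codes [10] are examples. For such layouts we prove only Theorem 2, and the optimal constant remains between $2\sqrt2$ and $\gamma_*$. Theorem 3 is also asymptotic in the noise, and its proof gives no practical value of $p_0$.

The lower bounds on qubit cost persist when gate faults are added, but we do not claim that they are then attained. We also do not prove optimality under jointly decoded depolarizing noise, under biased noise, or near threshold. Color codes, codes with twists and memories with several logical qubits lie outside the class considered here.

## 8 Conclusion

Earlier comparisons favored the rotated surface code over the unrotated one. We have proved that, at low erasure rates, it is optimal among all planar layouts through the entropic term of the error exponent. Under flips the same holds among layouts with checks of weight at most five and among layouts with few weight-two checks. The entropy of the rotated code is therefore unavoidable in these classes, and substantial asymptotic savings require leaving them.

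## References

[1] A. Chatterjee, S. Das and S. Ghosh, *Q-Pandora Unboxed: Characterizing Noise Resilience of Quantum Error Correction Codes*, arXiv:2308.02769.

[2] S. Bravyi and A. Kitaev, *Quantum codes on a lattice with boundary*, arXiv:quant-ph/9811052.

[3] E. Dennis, A. Kitaev, A. Landahl and J. Preskill, *Topological quantum memory*, J. Math. Phys. 43, 4452 (2002).

[4] H. Bombin and M. A. Martin-Delgado, *Optimal Resources for Topological 2D Stabilizer Codes: Comparative Study*, arXiv:quant-ph/0703272.

[5] E. F. Moore and C. E. Shannon, *Reliable circuits using less reliable relays*, J. Franklin Inst. 262, 191 and 281 (1956).

[6] X. Zou, *Tilting the Three-Dimensional Toric Code for Distance-Optimal Lattices and Their Memory Costs*, arXiv:2611.37781.

[7] M. E. Beverland, B. J. Brown, M. J. Kastoryano and Q. Marolleau, *The role of entropy in topological quantum error correction*, arXiv:1812.05117.

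[8] A. R. O'Rourke and S. Devitt, *Compare the Pair: Rotated vs. Unrotated Surface Codes at Equal Logical Error Rates*, arXiv:2409.14765.

[9] S. Regev, D. Dilley and R. Bennink, *Closed form logical error rate approximations for surface codes*, arXiv:2605.03054.

[10] M. Li, D. Miller, M. Newman, Y. Wu and K. R. Brown, *2D compass codes*, Phys. Rev. X 9, 021041 (2019).

[11] D. Lessing, A. Langheld, C. Krämer, J. A. Koziol and K. P. Schmidt, *Geometry Dependence of Error Thresholds in Two-Dimensional Toric Codes*, arXiv:2609.07579.

[12] N. Delfosse, P. Iyer and D. Poulin, *Generalized surface codes and packing of logical qubits*, arXiv:1606.07116.

[13] R. L. Brooks, C. A. B. Smith, A. H. Stone and W. T. Tutte, *The dissection of rectangles into squares*, Duke Math. J. 7, 312 (1940).

[14] N. Alon, S. Hoory and N. Linial, *The Moore bound for irregular graphs*, Graphs Combin. 18, 53 (2002).

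[15] T. M. Stace, S. D. Barrett and A. C. Doherty, *Thresholds for topological codes in the presence of loss*, Phys. Rev. Lett. 102, 200501 (2009).

[16] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. I, 3rd ed., Chapter XIII (Wiley, 1968).
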